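\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[A short proof of the Jordan boundedness theorem]{A short proof of the
Jordan version of Dorofeev's boundedness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that completely additive measures on a JW-algebra
without minimal projections are bounded. This contains the boundedness theorem of
Hamhalter, Kudaybergenov, Peralta and Russo. A separate short argument extends
their theorem on 2-local triple derivations to all JB$^*$-triples.
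\end{abstract}

\maketitle

\section{Introduction and background}

Write $\PP(J)$ for the set of projections in a von Neumann algebra, or a Jordan
algebra of operators, $J$. A \emph{measure} on $J$ is a function
$\mu:\PP(J)\to\mathbb{C}$ such that $\mu(p+q)=\mu(p)+\mu(q)$ whenever $pq=0$. It is
\emph{completely additive} if
\[
\mu\Big(\sum_{i\in I}p_i\Big)=\sum_{i\in I}\mu(p_i)
\]
for all orthogonal families $(p_i)_{i\in I}$, and \emph{bounded} if its range is a
bounded set.\smallskip

Boundedness is the hypothesis under which Bunce and Wright \cite{BW} extend a
measure on a von Neumann algebra without type I$_2$ summand to a linear
functional. Dorofeev \cite{Doro} showed that on a continuous von Neumann algebra it
follows from complete additivity (see also \cite[\S6.1]{Ham}). Hamhalter,
Kudaybergenov, Peralta and Russo \cite[Theorem 3.1]{HKPR} obtained the same
conclusion for the Jordan algebra
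\[
H(M,\beta)=\{x\in M:\beta(x)=x\},
\]
where $M$ is a continuous von Neumann algebra and $\beta$ is a complex linear
$^*$-antiautomorphism of $M$ of order two. Their proof, the only one we know,
adapts Dorofeev's. It uses the type decomposition of $M$, the construction of a
$\beta$-invariant subalgebra of type II$_1$, Matve\u{\i}chuk's Jordan version of
Gleason's theorem \cite{Matv}, and a series of estimates for distances between
subspaces.\smallskip

In Section~\ref{s:bounded} we prove the theorem with none of these tools, and for
every JW-algebra without minimal projections (Theorem~\ref{t:main} and
Corollary~\ref{c:HKPR}). We keep two ideas from \cite{Doro,HKPR}. One is the
reduction to the case of a faithful normal state. The other is to cut projections
of large measure into pieces that are small for this state, choose one piece from
each, and take the supremum. The difficulty is that a supremum of small projections
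need not be small, and much of the earlier proof serves to keep the pieces at a
fixed distance from one another. Our observation is that no such separation is
needed. If $g$ is the supremum built so far and $p$ is the next projection to be
cut, then $q\mapsto g\vee q-g$ is \emph{additive} on the subprojections of $p$ that
commute with $pgp$. This is an elementary piece of the geometry of two projections
(compare \cite{Halmos}). It lets us finish by an exhaustion like the one which
shows that a classical complex measure is bounded \cite[Theorem 6.4]{Rudin}.
\smallskip

The boundedness theorem was developed in \cite{HKPR} for an application to
derivations. A \emph{triple derivation} on a JB$^*$-triple $E$ is a linear map
$D:E\to E$ with
\[
D\{x,y,z\}=\{Dx,y,z\}+\{x,Dy,z\}+\{x,y,Dz\}.
\]
A map $\Delta:E\to E$, not assumed linear or continuous, is a \emph{2-local triple
derivation} if at any two points it agrees with some triple derivation. The notion
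is modelled on the 2-local derivations of \v{S}emrl \cite{Semrl}. Such maps were
shown to be triple derivations on von Neumann algebras in \cite{KOPR}, and on
continuous JBW$^*$-triples in \cite[Theorem 4.7]{HKPR}. The associative problem
has recently been settled for all C$^*$-algebras by Huang, Li and Li \cite{HLL} and
by Tian and Xu \cite{TX}.\smallskip

In Section~\ref{s:local}, which is independent of Section~\ref{s:bounded}, we treat
all JB$^*$-triples (Theorem~\ref{t:local}). The plan of that proof is taken from
\cite{HLL}: one compares the implementing derivations at a point where a convex
function is differentiable. We replace the states and GNS representations used
there by norming functionals and groups of isometries. Smooth points of
finite-dimensional subspaces were used to a similar end by Figiel \cite{Figiel}.
\smallskip

We now fix the background. A \emph{JW-algebra} is a weak$^*$-closed real subspace
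$J$ of $B(H)_{sa}$ which is closed under the product $x\circ y=\frac12(xy+yx)$; see
\cite{HS}. After cutting down the Hilbert space $H$, we assume that $J$ contains
the identity. If $x,y\in J$, then $xyx$ and the spectral projections of $x$ lie in
$J$. The supremum $p\vee q$ of two projections is the range projection of $p+q$.
Taking monotone limits and complements, we see that $\PP(J)$ is closed under
arbitrary suprema and infima formed in $B(H)$. A completely additive measure
satisfies
\begin{equation}\label{e:cont}
f_n\downarrow p\quad\Longrightarrow\quad\mu(f_n)\to\mu(p),
\end{equation}
because $f_1=p+\sum_n(f_n-f_{n+1})$.\smallskip

A \emph{JB$^*$-triple} is a complex Banach space with a continuous product
$\{x,y,z\}$, symmetric and bilinear in $x,z$ and conjugate linear in $y$, subject
to the axioms in \cite{Kaup}. A JBW$^*$-triple is one which is a dual space. We
need only two consequences of the axioms: every triple derivation is bounded
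\cite[Corollary 2.2]{BF}, and every linear bijection that preserves the triple
product is an isometry \cite[Proposition 5.5]{Kaup}.

\section{Boundedness of completely additive measures on JW-algebras without
minimal projections}\label{s:bounded}

The main result is the following.

\begin{theorem}\label{t:main}
Let $J$ be a JW-algebra without minimal projections. Then every completely
additive measure $\mu:\PP(J)\to\mathbb{C}$ is bounded.
\end{theorem}

Fix $J$ and $\mu$ as in the theorem. Until the end of its proof, all projections
belong to $J$. The first lemma does not involve $\mu$.

\begin{lemma}\label{l:split}
Let $g,p$ be projections, $\varphi$ a normal state and $N\geq1$ an integer. Then
$p$ is a sum of orthogonal projections $q_1,\dots,q_N$ with
\[
\varphi(g\vee q_i-g)\leq 1/N\qquad(i=1,\dots,N).
\]
\end{lemma}

\begin{proof}
Let $\CC$ be a maximal commuting subset of $J$ containing $p$ and $pgp$. By
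maximality, and since $xy=x\circ y$ for commuting $x,y$, it is the self-adjoint
part of an abelian von Neumann algebra. It has no minimal projection. Indeed, if
$r$ were one, each element of $\CC$ would act as a scalar on $rH$. Every
subprojection of $r$ in $J$ would then commute with $\CC$, hence belong to $\CC$,
and $r$ would be minimal in $J$.

Put $\mathcal{B}=\{q\in\PP(\CC):q\leq p\}$. For any projection $q$, the range of
$g\vee q-g$ is the closure of $(1-g)qH$. If $q,q'\in\mathcal{B}$ are orthogonal,
then
\[
q'(1-g)q=q'(p-pgp)q=(p-pgp)q'q=0,
\]
so $g\vee q-g$ and $g\vee q'-g$ are orthogonal too. The map $q\mapsto g\vee q-g$
also preserves suprema. Therefore
\[
\nu(q)=\varphi(g\vee q-g)
\]
is a positive completely additive measure, of mass at most $1$, on the atomless
complete Boolean algebra $\mathcal{B}$.

As is well known, such a measure takes every value $t\in[0,\nu(r)]$ below a given
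$r\in\mathcal{B}$. (By repeated splitting, each nonzero element dominates nonzero
elements of arbitrarily small measure. So a maximal $q\leq r$ with $\nu(q)\leq t$
has $\nu(q)=t$.) Hence $p$ can be cut into $N$ pieces of measure $\nu(p)/N$.
\end{proof}

Call a projection $e$ \emph{$\mu$-unbounded} if $\sup_{q\leq e}|\mu(q)|=\infty$.
Say that a state $\varphi$ is \emph{faithful on $e$} if $\varphi(q)>0$ for every
nonzero projection $q\leq e$.

\begin{lemma}\label{l:shrink}
Let $e$ be $\mu$-unbounded, and suppose that a normal state $\varphi$ is faithful
on $e$. Then for every projection $p\leq e$ there are $\mu$-unbounded projections
$f_n\leq e$ with $f_n\downarrow p$.
\end{lemma}

\begin{proof}
Put $f_0=e$. Let $n\geq1$, and suppose that a $\mu$-unbounded $f_{n-1}\geq p$ has
been chosen. Starting with $g_0=p$, we define $g_k=g_{k-1}\vee q_k$ for $k\geq1$,
where
\[
q_k\leq f_{n-1},\qquad|\mu(q_k)|>k,\qquad\varphi(g_k-g_{k-1})\leq2^{-n-k}.
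\]
To find $q_k$, put $N=2^{n+k}$ and take $r\leq f_{n-1}$ with $|\mu(r)|>kN$. Cut $r$
into $N$ pieces by Lemma~\ref{l:split}, with $g=g_{k-1}$. By additivity,
$|\mu|>k$ on one of the pieces, and we let $q_k$ be that piece.

The projection $f_n=\bigvee_k g_k$ dominates every $q_k$, so it is
$\mu$-unbounded. Moreover $p\leq f_n\leq f_{n-1}$ and
\[
\varphi(f_n-p)=\sum_{k\geq1}\varphi(g_k-g_{k-1})\leq2^{-n}.
\]
Thus $\varphi$ vanishes on $\big(\bigwedge_nf_n\big)-p$, and faithfulness gives
$f_n\downarrow p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $\mu$ is unbounded. We first find a $\mu$-unbounded projection on
which some normal state is faithful. For a unit vector $\xi\in H$, let $s(\xi)$ be
the least projection in $J$ fixing $\xi$. By Zorn's lemma, every projection is an
orthogonal sum of projections of this form. By complete additivity, $\mu$ is
already unbounded on the finite sums of this kind. So there is a sequence of unit
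vectors $(\xi_j)_{j\geq1}$ such that the least projection $e_0\in J$ fixing all the
$\xi_j$ is $\mu$-unbounded. The normal state
\[
\varphi(x)=\sum_{j\geq1}2^{-j}\langle x\xi_j,\xi_j\rangle
\]
is faithful on $e_0$: if $q\leq e_0$ and $\varphi(q)=0$, then $e_0-q$ fixes all the
$\xi_j$, whence $q=0$.

Given a $\mu$-unbounded $e_n\leq e_0$, choose $p\leq e_n$ with $|\mu(p)|>n$. By
Lemma~\ref{l:shrink} and \eqref{e:cont}, there is a $\mu$-unbounded
$e_{n+1}\leq e_n$ with $|\mu(e_{n+1})|>n$. We obtain a decreasing sequence $(e_n)$
with $|\mu(e_n)|\to\infty$, which contradicts \eqref{e:cont}.
\end{proof}

We deduce \cite[Theorem 3.1]{HKPR}.

\begin{corollary}\label{c:HKPR}
If $M$ is a continuous von Neumann algebra and $\beta$ is a complex linear
$^*$-antiautomorphism of $M$ of order two, then every completely additive measure
$\PP(H(M,\beta))\to\mathbb{C}$ is bounded.
\end{corollary}

\begin{proof}
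Being an order automorphism, $\beta$ is normal, so $H(M,\beta)_{sa}$ is a
JW-algebra. It suffices to show that it has no minimal projection. If $p$ were
one, then by spectral theory the $\beta$-fixed elements of $pMp$ would be the
scalar multiples of $p$. For $x\in pMp$, both $x+\beta(x)$ and $\beta(x)x$ are such
elements, so
\[
x^2=(x+\beta(x))x-\beta(x)x\in\mathbb{C}x+\mathbb{C}p.
\]
But $M$ has no minimal projections, so $p=p_1+p_2+p_3$ with nonzero orthogonal
projections $p_i\in M$. The element $x=p_1+2p_2+3p_3$ has three eigenvalues on
$pH$, and cannot satisfy a quadratic equation there.
\end{proof}

\begin{remark}
Theorem~\ref{t:main} also covers continuous von Neumann algebras. More generally,
it covers every JBW-algebra with no type I summand, since such an algebra is
isomorphic to a JW-algebra \cite[Theorem 7.2.7]{HS}. This answers
\cite[Problem 4.8]{HKPR} for continuous algebras. Factors of type I$_\infty$, which
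that problem also includes, are not treated here. The hypothesis on minimal
projections cannot simply be omitted: if $h:\mathbb{R}\to\mathbb{R}$ is additive
and discontinuous, then $p\mapsto h(p_{11})$ is an unbounded completely additive
measure on $M_2(\mathbb{C})$.
\end{remark}

\section{2-local triple derivations on JB$^*$-triples}\label{s:local}

The next result contains the second main theorem of \cite{HKPR}, in which $E$ is a
continuous JBW$^*$-triple.

\begin{theorem}\label{t:local}
Every 2-local triple derivation $\Delta$ on a JB$^*$-triple $E$ is a bounded
linear triple derivation.
\end{theorem}

The point is additivity, and this is a fact about Banach spaces.

\begin{lemma}\label{l:additive}
Let $X$ be a real Banach space. Let $\mathcal{D}$ be a real linear space of bounded
operators on $X$ such that $\exp(tD)$ is an isometry for all $D\in\mathcal{D}$ and
$t\in\mathbb{R}$. If a map $\Delta:X\to X$ agrees at any two points with some
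member of $\mathcal{D}$, then $\Delta$ is additive.
\end{lemma}

\begin{proof}
Suppose that $w=\Delta(x+y)-\Delta(x)-\Delta(y)\neq0$, and let $V$ be the span of
$x,y,w$. A real-valued convex function on a finite-dimensional space is
differentiable on a dense set \cite[Theorem 25.5]{Rock}. So the norm of $V$ is
differentiable at some $a\in V$ with $\|a-w\|<\|a\|$. Put
\[
F=\{\psi\in X^*:\|\psi\|\leq1,\ \psi(a)=\|a\|\}.
\]
For $\psi\in F$, the function $\|\cdot\|-\psi$ has a minimum at $a$, so $\psi|_V$
is the derivative of the norm of $V$ at $a$. Thus all members of $F$ agree on $V$.

Choose $\psi\in F$ by the Hahn--Banach theorem, and fix $D_0\in\mathcal{D}$ with
$D_0a=\Delta(a)$. Given $z\in V$, take $D\in\mathcal{D}$ agreeing with $\Delta$ at
$a$ and $z$, and put $T=D-D_0$. Since $Ta=0$, the isometries $\exp(tT)$ fix $a$.
Hence $\psi\circ\exp(tT)\in F$, and so
\[
\psi(\exp(tT)z)=\psi(z)\qquad(t\in\mathbb{R}).
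\]
Differentiating at $0$ gives $\psi(Tz)=0$, that is,
$\psi(\Delta(z))=\psi(D_0z)$. Taking $z=x$, $y$ and $x+y$, we get $\psi(w)=0$. But
then $\|a\|=\psi(a-w)\leq\|a-w\|$, contrary to the choice of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
The triple derivations of $E$ form a real linear space of bounded operators. If
$D$ is one of them, the function
\[
t\mapsto\exp(-tD)\{\exp(tD)x,\exp(tD)y,\exp(tD)z\}\qquad(t\in\mathbb{R})
\]
has derivative zero. So $\exp(tD)$ preserves the triple product, and is an
isometry. By Lemma~\ref{l:additive}, $\Delta$ is additive. The 2-local property at
the points $x$ and $\lambda x$ gives $\Delta(\lambda x)=\lambda\Delta(x)$ for
$\lambda\in\mathbb{C}$, so $\Delta$ is linear.

We finish with the usual polarization. The expression
\[
B(x,y,z)=\Delta\{x,y,z\}-\{\Delta x,y,z\}-\{x,\Delta y,z\}-\{x,y,\Delta z\}
\]
is symmetric and bilinear in $x,z$, and conjugate linear in $y$. The 2-local
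property at $u$ and $\{u,u,u\}$ gives $B(u,u,u)=0$ for all $u$. Put
$u=x+\lambda y$ and expand in powers of $\lambda$ and $\bar\lambda$. The
coefficient of $\bar\lambda$ is $B(x,y,x)$, which therefore vanishes. By symmetry
and bilinearity, $B=0$. Thus $\Delta$ is a triple derivation, and in particular is
bounded.
\end{proof}

Theorem~\ref{t:local} answers parts (a) and (b), and the complex case of part (f),
of \cite[Problem 4.9]{HKPR}. We close with a question suggested by
Section~\ref{s:bounded}, where additivity on uncountable families was used only to
obtain a faithful normal state.

\begin{problem}
Is every countably additive measure on a JW-algebra without minimal projections
bounded?
\end{problem}

\end{document}
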